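\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\FA}{{\rm F}\mathcal{A}'}
\newcommand{\FC}{{\rm F}\mathcal{C}'}

\title{On minimal parabolic subgroups of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F36; Secondary: 20E08, 22D05}

\begin{document}

\begin{abstract}
Given an Artin group whose complete standard parabolic subgroups satisfy the parabolic intersection conjecture, M\"oller, Paris and Varghese showed that a complete parabolic subgroup meets every parabolic subgroup in a parabolic subgroup. We give a short proof of this theorem. It rests on the observation that a subgroup and a minimal complete parabolic subgroup containing it have the same fixed points in a Bass-Serre tree. We quote only standard facts on Coxeter groups and trees. Further, we recover the results of the same authors on fixed point properties and automatic continuity without using cube complexes.
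\end{abstract}

\maketitle

\section{Introduction}

Artin groups are often studied through the subgroups spanned by subsets of their standard generators. Let $\Gamma$ be a finite simplicial graph with vertex set $V$ whose edges $\{u,v\}$ carry labels $m(u,v)\in\{2,3,\ldots\}$. The \emph{Artin group} of $\Gamma$ is
\[
A_\Gamma:=\langle V\mid \underbrace{uvu\cdots}_{m(u,v)}=\underbrace{vuv\cdots}_{m(u,v)}\ \text{ for each edge }\{u,v\}\rangle\,.
\]
A subset $X\subset V$ generates the \emph{standard parabolic subgroup} $A_X$, and the conjugates $gA_Xg^{-1}$ are the \emph{parabolic subgroups}. If any two distinct vertices of $X$ are adjacent, then $X$ is called \emph{free of infinity} and the conjugates of $A_X$ are called \emph{complete}.

\subsection{Intersections of parabolic subgroups}

M\"oller, Paris and Varghese \cite{MPV} compare the following two properties of $A_\Gamma$.
\begin{itemize}
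\item \textbf{Property (Int):} Whenever $Y\subset V$ is free of infinity, any two parabolic subgroups of $A_Y$ intersect in a parabolic subgroup.
\item \textbf{Property (Int+--):} If $P_1$ and $P_2$ are parabolic subgroups of $A_\Gamma$ and $P_1$ is complete, then $P_1\cap P_2$ is a parabolic subgroup.
\end{itemize}
Our aim is a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{MPV}}]\label{main}
Every Artin group with property (Int) has property (Int+--).
\end{theorem}

Artin groups of FC-type have property (Int) by the work of Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW}. For these groups Morris-Wright \cite{MW} treated two complete parabolic subgroups by following a path in a CAT$(0)$ cube complex, and she remarked that the argument extends to any Artin group with property (Int); see also \cite[Proposition 2.5]{CMM}. The proof in \cite{MPV} follows a path in a Bass-Serre tree. It has two nested inductions, on the number of non-edges of $\Gamma$ and on the length of the path, and two cases, the second of which is reduced to the first by embedding another Bass-Serre tree. A recent preprint \cite{OpenAI} proves, with no hypothesis, that all intersections of parabolic subgroups are parabolic. This contains Theorem \ref{main}, but it requires a categorical action built from tensor categories and a theory of harmonic heights, and we make no use of it.

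We say that a parabolic subgroup $P$ is \emph{minimal over} a subgroup $H$ if $H\subset P$ and there is no parabolic subgroup $P'$ with $H\subset P'\subsetneq P$. Theorem \ref{main} is an immediate consequence of the following statement, which is better suited to induction.

\begin{theorem}\label{minimal}
Let $A_\Gamma$ have property (Int) and let $P$ be a complete parabolic subgroup which is minimal over a subgroup $H$. Then $P$ lies in every parabolic subgroup containing $H$.
\end{theorem}

We use the same splitting of $A_\Gamma$ as \cite{MPV}, but we never have to compute intersections along a path. By minimality, $P$ cannot shrink when we cross an edge of the tree fixed by $H$, so $P$ and $H$ have the same fixed points. What remains is one induction on $|V|$, with no distinction of cases for the second parabolic subgroup and no second tree. The proof is given in Section \ref{sec:int}.

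Approaching intersections through minimal parabolic subgroups is the strategy of \cite{CGGW} in spherical type. In \cite{MPV}, both the existence of parabolic closures and the fact that passing to the closure preserves fixed points (in a cube complex) are deduced from Theorem \ref{main}. Here this order is reversed.

\subsection{Automatic continuity}

A group has property $\FA$ if, in each of its actions without inversion on a tree, every element has a fixed point. A discrete group $G$ is \emph{lcH-slender} if all homomorphisms from locally compact Hausdorff groups to $G$ are continuous. A topological group $L$ is \emph{almost connected} if its quotient by the identity component $L^\circ$ is compact. Our argument also yields:

\begin{theorem}\label{continuity}
Let $A_\Gamma$ have property (Int).
\begin{enumerate}
\item Every subgroup with property $\FA$ lies in a complete parabolic subgroup. In particular, so does every homomorphic image in $A_\Gamma$ of an almost connected locally compact Hausdorff group.
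\item If $A_X$ is lcH-slender for each free of infinity subset $X\subset V$, then $A_\Gamma$ is lcH-slender.
\end{enumerate}
\end{theorem}

This covers Propositions 1.3 and 1.8 and Theorems 1.7 and 1.9 of \cite{MPV}. (The property $\FC$ considered there implies $\FA$, since trees are CAT$(0)$ cube complexes.) The clique-cube complex and the CAT$(0)$ fixed point theorems used there are not needed.

\section{Coxeter groups, Artin groups and their parabolic subgroups}

This section contains known material only. We denote by $\langle X\rangle$ the labeled subgraph of $\Gamma$ induced by $X\subset V$.

\subsection{Coxeter groups}

Adding the relations $v^2=1$ for $v\in V$ gives the \emph{Coxeter group} $W$ and a projection $\theta\colon A_\Gamma\to W$. We write $W_X:=\theta(A_X)$ and use the same letters for the generators of $A_\Gamma$ and of $W$. Fix $X\subset V$. We need three standard facts.
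\begin{itemize}
\item[(C1)] The elements of $V$ are distinct and non-trivial in $W$, and $V\cap W_X=X$. For $u\neq v$ in $V$, the order of $uv$ in $W$ is $m(u,v)$ if $\{u,v\}$ is an edge, and infinite otherwise.
\item[(C2)] Each coset $W_Xw$ has a unique shortest element. If $M$ is the set of these elements, then for $w\in M$ and $v\in V$ either $wv\in M$ or $wvw^{-1}\in X$.
\item[(C3)] For $w\in W$ and $u\neq v$ in $V$, the group $w^{-1}W_Xw\cap W_{\{u,v\}}$ is either $W_{\{u,v\}}$ or has at most two elements.
\end{itemize}
For (C1) see \cite[Ch.~IV, \S1 and Ch.~V, \S4]{Bourbaki}. The alternative in (C2) is Deodhar's lemma, and (C3) holds because the intersection is a parabolic subgroup of the dihedral group $W_{\{u,v\}}$ \cite{Solomon}. Both can be found in this form in \cite[Section 1]{Godelle}.

\subsection{Parabolic subgroups of Artin groups}

\begin{proposition}\label{basic}
Let $X,Y\subset V$ and $g\in A_\Gamma$.
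\begin{enumerate}
\item The natural map $A_{\langle X\rangle}\to A_X$ is an isomorphism.
\item $A_X\cap A_Y=A_{X\cap Y}$.
\item If $gA_Yg^{-1}\subset A_X$, then $gYg^{-1}=aY'a^{-1}$ for some $a\in A_X$ and $Y'\subset X$.
\end{enumerate}
\end{proposition}

Parts (1) and (2) are due to van der Lek \cite{vdL}. Part (3) is the theorem of Blufstein and Paris \cite{BP}, stated for generating sets. The argument of \cite{MPV} also needs all three parts: (3) enters whenever a parabolic subgroup contained in a vertex stabilizer is treated as a parabolic subgroup of that stabilizer. A short proof is included in Section \ref{sec:action}; a reader who accepts the proposition may skip it.

By (3), the \emph{rank} $|Y|$ of a parabolic subgroup $gA_Yg^{-1}$ is well defined. By (1), a parabolic subgroup $G=hA_Xh^{-1}$ is itself an Artin group, with generating set $hXh^{-1}$.

\begin{corollary}\label{nested}
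Let $G$ be a parabolic subgroup of $A_\Gamma$. The parabolic subgroups of $G$ are exactly the parabolic subgroups of $A_\Gamma$ contained in $G$. Such a subgroup is complete in $G$ if and only if it is complete in $A_\Gamma$, and it has smaller rank than $G$ unless it equals $G$.
\end{corollary}

\begin{proof}
We may take $G=A_X$ and apply Proposition \ref{basic}(3). We have $|Y|=|Y'|\le|X|$, with equality only if $Y'=X$. Conjugation preserves the orders of the elements $\theta(yz)$ for $y,z\in Y$, so by (C1) the set $Y'$ is free of infinity if and only if $Y$ is.
\end{proof}

In particular, in property (Int) it makes no difference whether the intersection is asked to be parabolic in $A_Y$ or in $A_\Gamma$, and property (Int) passes from $A_\Gamma$ to its parabolic subgroups.

\subsection{An action of $A_\Gamma$}\label{sec:action}

The tool behind Proposition \ref{basic} is the retraction onto $A_X$ of \cite{GP,CP,BP}, which was constructed algebraically in \cite{Godelle,DGM}. We present it as an action, in the manner of van der Waerden's trick for free products: the retraction of $g$ is the first coordinate of $(1,1)\cdot g$. The use of (C3) below follows \cite{Godelle,DGM}.

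\begin{lemma}\label{action}
Let $X\subset V$ and let $M$ be as in (C2). There is a right action of $A_\Gamma$ on the set $A_{\langle X\rangle}\times M$ in which $v\in V$ acts by
\[
(a,w)\cdot v:=\begin{cases}
(a,wv)&\text{if } wv\in M,\\
(ax,w)&\text{if } x:=wvw^{-1}\in X.
\end{cases}
\]
\end{lemma}

\begin{proof}
By (C2) exactly one case applies, and it is the second if and only if $v$ fixes the coset $W_Xw$. The formula defines a bijection, since it swaps $(a,w)$ and $(a,wv)$ in the first case and permutes $A_{\langle X\rangle}\times\{w\}$ in the second. In both cases the element $\theta(a)w\in W$ is multiplied on the right by $v$.

Let $\{u,v\}$ be an edge with label $m$. We apply the words $uvu\cdots$ and $vuv\cdots$ of length $m$ to $(a,w)$. Let $S:=w^{-1}W_Xw\cap W_{\{u,v\}}$ be the stabilizer of $W_Xw$ in $W_{\{u,v\}}$. If $S=W_{\{u,v\}}$, then $x:=wuw^{-1}$ and $y:=wvw^{-1}$ lie in $X$, and $m(x,y)=m$ by (C1). So the two results $(a\,xyx\cdots,w)$ and $(a\,yxy\cdots,w)$ agree.

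Otherwise $|S|\le 2$ by (C3). The $i$-th letter of $uvu\cdots$ falls under the second case if and only if $(uv)^{i-1}u\in S$. These $m$ elements are distinct and non-trivial, so this happens at most once, and likewise for $vuv\cdots$. Hence the two results are $(ab,w_1)$ and $(ac,w_2)$ with $b,c\in X\cup\{1\}$. The two words are equal in $W$, so $\theta(ab)w_1=\theta(ac)w_2$. This forces $w_1=w_2$, and then $b=c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
(1) We have $(a,1)\cdot x=(ax,1)$ for $x\in X$. So the image in $A_\Gamma$ of $h\in A_{\langle X\rangle}$ sends $(1,1)$ to $(h,1)$, and the natural map is injective. We now identify $A_{\langle X\rangle}$ with $A_X$.

(2) Since $X\cap W_Y=X\cap Y$, each $v\in Y$ permutes the subset $A_{X\cap Y}\times(M\cap W_Y)$. If $h\in A_X\cap A_Y$, then $(h,1)=(1,1)\cdot h$ lies in this subset, so $h\in A_{X\cap Y}$. The other inclusion is clear.

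(3) Write $(1,1)\cdot g=(a,w)$. Let $y\in Y$ and $h:=gyg^{-1}\in A_X$. The action commutes with left multiplication on the first coordinate, so
\[
(a,w)\cdot y=(1,1)\cdot hg=(h,1)\cdot g=(ha,w)\,.
\]
As $w$ is unchanged, we are in the second case of Lemma \ref{action}. Thus $y':=wyw^{-1}$ lies in $X$ and $ay'=ha$, that is, $gyg^{-1}=ay'a^{-1}$.
\end{proof}

\section{Minimal parabolic subgroups meet Bass-Serre theory}

Let $s,t\in V$ be distinct and non-adjacent. No defining relation involves both $s$ and $t$, so Proposition \ref{basic}(1) gives
\[
A_\Gamma=A_{V-\{s\}}\ast_{A_{V-\{s,t\}}}A_{V-\{t\}}\,.
\]
Let $T$ be the Bass-Serre tree of this amalgam \cite[I.4.1]{Serre}. The group $A_\Gamma$ acts on $T$ without inversion and transitively on edges, and there is an edge $e$ with stabilizer $A_{V-\{s,t\}}$ whose endpoints $p_s$ and $p_t$ have stabilizers $A_{V-\{s\}}$ and $A_{V-\{t\}}$. Thus all vertex and edge stabilizers are parabolic subgroups of rank less than $|V|$. The fixed point set $\Fix(H)$ of a subgroup $H$ is empty or a subtree.

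\subsection{Intersection of parabolic subgroups}\label{sec:int}

We first record the projection argument of \cite{MPV}, for which an orbit of $e$ suffices.

\begin{lemma}\label{projection}
Let $Q=gA_Yg^{-1}$ and let $H\subset Q$ be a subgroup fixing a vertex of $T$. Then $H$ fixes a vertex $q$ such that $Q\cap\stab(q)$ is conjugate to $A_{Y-\{s\}}$ or to $A_{Y-\{t\}}$.
\end{lemma}

\begin{proof}
We may assume $g=1$. Every generator fixes an endpoint of $e$, so the edges $ye$ with $y\in A_Y$ form a subtree. This subtree is $H$-invariant, so $H$ fixes its vertex $q$ nearest to a given vertex of $\Fix(H)$. Write $q=yp_r$ with $y\in A_Y$ and $r\in\{s,t\}$. By Proposition \ref{basic}(2), $A_Y\cap\stab(q)=yA_{Y-\{r\}}y^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $Q$ be a parabolic subgroup containing $H$. We prove $P\subset Q$ by induction on $|V|$. If $V$ is free of infinity, then $P\cap Q$ is parabolic by property (Int), so it equals $P$ by minimality.

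Otherwise choose $s$, $t$ and $T$ as above. By Corollary \ref{nested} the induction hypothesis applies in every vertex stabilizer containing $P$, and it says:
\begin{itemize}
\item[$(*)$] if $P$ fixes a vertex $p$ and $R$ is a parabolic subgroup with $H\subset R\subset\stab(p)$, then $P\subset R$.
\end{itemize}
A free of infinity set misses $s$ or $t$, so $P$ fixes some vertex. Taking for $R$ an edge stabilizer in $(*)$, we see that $P$ fixes every edge of $\Fix(H)$ which has an endpoint in $\Fix(P)$. Since $\Fix(H)$ is connected and contains $\Fix(P)$, it follows that
\[
\Fix(P)=\Fix(H)\,.
\]
In particular, $P$ fixes the vertex $q$ of Lemma \ref{projection}. Now $(*)$ with $R=Q\cap\stab(q)$ gives $P\subset Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P_1$ be a complete parabolic subgroup, let $P_2$ be a parabolic subgroup, and put $H:=P_1\cap P_2$. Choose a parabolic subgroup $P$ of least rank with $H\subset P\subset P_1$. By Corollary \ref{nested}, $P$ is complete and minimal over $H$. Theorem \ref{minimal} gives $P\subset P_2$, hence $H=P$.
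\end{proof}

\subsection{Property $\FA$ and automatic continuity}

Here we use three classical results. A finitely generated group acting on a tree without inversion fixes a vertex if each of its elements does \cite[I.6.5]{Serre}. Almost connected locally compact Hausdorff groups have property $\FA$ \cite[Corollary 1]{Alperin}. Every totally disconnected locally compact Hausdorff group has a compact open subgroup (van Dantzig's theorem).

\begin{proof}[Proof of Theorem \ref{continuity}]
(1) Let $H\subset A_\Gamma$ have property $\FA$. For each finitely generated subgroup $F\subset H$ choose a parabolic subgroup $P(F)=gA_Yg^{-1}$ of least rank containing $F$. If $Y$ contained two distinct non-adjacent vertices $s,t$, then $F$ would fix a vertex of the corresponding tree $T$, and Lemma \ref{projection} would place $F$ in a parabolic subgroup of smaller rank. So $P(F)$ is complete, and by Theorem \ref{minimal} it lies in every parabolic subgroup containing $F$.

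Now choose $F$ such that the rank of $P(F)$ is maximal. For $h\in H$ we have $P(F)\subset P(\langle F,h\rangle)$, and equality holds by Corollary \ref{nested}. Hence $H\subset P(F)$. The second assertion follows because property $\FA$ passes to quotients.

(2) Let $\varphi\colon L\to A_\Gamma$ be a homomorphism from a locally compact Hausdorff group. The preimage $U\subset L$ of a compact open subgroup of $L/L^\circ$ is open and almost connected. By (1), $\varphi(U)$ lies in a complete parabolic subgroup, which is lcH-slender by assumption. So $\varphi$ is continuous on the open subgroup $U$, and therefore on $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin} R. Alperin, \emph{Locally compact groups acting on trees}, Pacific J. Math. 100 (1982), 23--32.

\bibitem{BP} M. A. Blufstein and L. Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. 151 (2023), 1519--1526.

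\bibitem{Bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{CMM} R. Charney, A. Martin and R. Morris-Wright, \emph{Acylindrical hyperbolicity for Artin groups with a visual splitting}, arXiv:2404.11393.

\bibitem{CP} R. Charney and L. Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. 46 (2014), 1248--1255.

\bibitem{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses and B. Wiest, \emph{On parabolic subgroups of Artin--Tits groups of spherical type}, Adv. Math. 352 (2019), 572--610.

\bibitem{DGM} F. Digne, E. Godelle and J. Michel, \emph{Retraction to a parabolic subgroup and applications}, arXiv:2407.07459.

\bibitem{Godelle} E. Godelle, \emph{On parabolic subgroups of Artin--Tits groups}, arXiv:2207.06528.

\bibitem{GP} E. Godelle and L. Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012), 1339--1364.

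\bibitem{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem{MPV} P. M\"oller, L. Paris and O. Varghese, \emph{On parabolic subgroups of Artin groups}, Israel J. Math. 261 (2024), 809--840. We refer to the version arXiv:2201.13044.

\bibitem{MW} R. Morris-Wright, \emph{Parabolic subgroups in FC-type Artin groups}, J. Pure Appl. Algebra 225 (2021), 106468; arXiv:1906.07058.

\bibitem{OpenAI} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Solomon} L. Solomon, \emph{A Mackey formula in the group ring of a Coxeter group}, J. Algebra 41 (1976), 255--264.

\end{thebibliography}

\end{document}
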